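# A short proof of the lower large deviations for the cover time of the two-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Gallesco, Popov and Vachkovskaia proved that simple random walk covers the $n\times n$ torus by time $\frac4\pi\gamma n^2\ln^2n$, where $0<\gamma<1$, with probability $\exp(-n^{2(1-\sqrt\gamma)+o(1)})$. We give a short proof that uses no earlier result on cover times, no excursion counts and no decoupling. The lower bound is a first-moment estimate followed by double counting. The upper bound follows from Gaussian integration by parts, a parity argument and textbook Gaussian inequalities. With one additional published estimate, the same proof replaces the factor $n^{o(1)}$ by powers of $\ln n$.

## 1. Introduction

Let $X$ be discrete-time simple random walk on the torus $V=\mathbb Z^2/n\mathbb Z^2$. Its cover time is
$$\mathcal T_n=\min\{j:\{X_0,\dots,X_j\}=V\}.$$
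The law of $\mathcal T_n$ does not depend on the starting point. We give a new proof of the main theorem of [CGPV].

**Theorem 1** (Comets, Gallesco, Popov, Vachkovskaia). *Let $\gamma\in(0,1)$ and $\varepsilon>0$. For all large $n$,*
$$\exp\big(-n^{2(1-\sqrt\gamma)+\varepsilon}\big)\le \mathbb P\Big(\mathcal T_n\le \tfrac4\pi\gamma n^2\ln^2n\Big)\le\exp\big(-n^{2(1-\sqrt\gamma)-\varepsilon}\big).$$

### Previous work

Dembo, Peres, Rosen and Zeitouni [DPRZ1] proved that $\mathcal T_n/(n^2\ln^2n)\to4/\pi$ in probability, by a multiscale second-moment argument. Schmidt [S] simplified that argument for Brownian motion. Limit laws appear in the recent preprints [DRZ] and [Zho]. These results concern typical behaviour. The deviation bounds of [S], and those given by Zhai's general concentration inequality [Zha], are only polynomially small at the times considered here.

The only proof of Theorem 1 that we know is the original one.

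- Its upper bound couples the excursions of the walk with independent excursions by soft local times [PT]. It also uses the late-point theorem of [DPRZ2], the estimates on excursion times and entrance measures from that paper, and a multidimensional Komlós–Major–Tusnády approximation.
- Its lower bound makes the walk imitate, box by box, a walk on a smaller torus, and then applies [DPRZ1].

Later work on such deviations also relies on soft local times. Li, Shi and Xu [LSX] treat dimensions $d\ge3$. Collin and Popov [CP] treat independent planar excursions and leave the torus to a companion paper.

### What is new

Our proof of Theorem 1 uses none of these results. It has three parts.

1. **Lower bound (Section 2).** Independent walks of length $n^{2\sqrt\gamma}$, with the allowed total length, miss few sites on average. We join these walks and the missed sites into one trajectory, and count.
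2. **A comparison inequality (Section 3).** Up to a negligible factor, the probability of covering by a fixed time is at most the probability that a Gaussian free field is positive everywhere *and has small Euclidean norm*.
3. **Upper bound (Section 4).** One application of Gaussian concentration, to an average of minima over boxes, bounds the latter probability.

In particular, the hard half of the theorem of [DPRZ1], the lower bound on $\mathcal T_n$, is a consequence of our proof instead of an input to it.

The method also gives a sharper statement.

**Theorem 2.** *For each $\gamma\in(0,1)$ there are $c,C>0$ such that, for all large $n$,*
$$c\,n^{2(1-\sqrt\gamma)}(\ln n)^{-7/4}\le-\ln\mathbb P\Big(\mathcal T_n\le\tfrac4\pi\gamma n^2\ln^2n\Big)\le C\,n^{2(1-\sqrt\gamma)}(\ln n)^5 .$$

The left inequality uses a theorem of Bramson and Zeitouni [BZ]. It is proved in Section 5, which is not needed for Theorem 1.

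### Ideas taken from elsewhere

Visiting boxes in snake order and paying for fast connections come from [CGPV]. Leftover sites are also patched, in a different way, in [LSX]. The link between cover times and free fields is due to Ding, Lee and Peres [DLP]. Identity (7) below is a form of the random-walk expansion of Symanzik and of Brydges, Fröhlich and Spencer [BFS].

The principle that the field has constant sign along the walk is due to Lupu [L], and was applied to cover times in [Zha]. Our parity argument is a version of the coupling of Lupu and Werner [LW]. Comparing the free field with a branching random walk is standard; see [BDG, BZ].

### Tools and conventions

We quote three textbook facts about Gaussian variables.

- **(G1) Concentration** [BLM, Theorem 5.6]. If $g$ is a standard Gaussian vector and $\Phi$ is $\kappa$-Lipschitz, then $\mathbb P(\Phi(g)\le\mathbb E\Phi(g)-u)\le e^{-u^2/(2\kappa^2)}$ for $u>0$.
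- **(G2) Sudakov–Fernique** [AT, Theorem 2.2.3]. If centred Gaussian vectors satisfy $\mathbb E(Y_a-Y_b)^2\le\mathbb E(Y'_a-Y'_b)^2$ for all $a,b$, then $\mathbb E\max Y\le\mathbb E\max Y'$.
- **(G3)** The expected maximum of $j$ independent standard Gaussians is asymptotic to $\sqrt{2\ln j}$ as $j\to\infty$.

Throughout, $\gamma\in(0,1)$ is fixed, $n$ is large, and
$$N=n^2,\qquad L=\ln n,\qquad t=\big\lfloor\tfrac4\pi\gamma NL^2\big\rfloor .$$
Positive constants $c,C$ depend at most on $\gamma$ and may change from line to line. Paths are nearest-neighbour paths and may revisit sites.

## 2. The lower bound

Set
$$R=\lceil n^{\sqrt\gamma}\rceil,\qquad \ell=R^2,\qquad s=\lfloor\ell/L\rfloor,\qquad K=\lfloor t/(\ell+3s)\rfloor .$$
Then $K\asymp n^{2(1-\sqrt\gamma)}L^2$ and $K\ell=t(1-O(1/L))$.

**Binomial estimates.** Let $S$ be simple random walk on $\mathbb Z^2$ started at $0$. The sum and the difference of its coordinates are independent one-dimensional simple random walks. Stirling's formula and Hoeffding's inequality therefore give, for $i\ge1$ and $j\le\ell$,
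$$\mathbb P(S_{2i}=0)\le\frac1{\pi i},\qquad \mathbb P(|S_j|_1\ge RL)\le4e^{-L^2/2}.\tag{1}$$
Since $RL<n$, the walk on the torus satisfies
$$\Gamma:=\sum_{j=0}^{\ell}\mathbb P_0(X_j=0)\le1+\sum_{i=1}^{\ell}\frac1{\pi i}+4\ell e^{-L^2/2}\le\frac2\pi\sqrt\gamma\,L+C.\tag{2}$$
Stirling's formula also gives $\mathbb P(S_j=v)\ge cj^{-1}e^{-C|v|_1^2/j}$ whenever $|v|_1\le j$ and $|v|_1\equiv j\pmod 2$. Choosing $j\in\{s-1,s\}$ of the right parity, we obtain
$$\mathbb P_x(X\text{ hits }y\text{ within }s\text{ steps})\ge p:=e^{-CL^3}\quad\text{if }\operatorname{dist}(x,y)\le2RL,\tag{3}$$
where dist is graph distance.

**Independent pieces almost cover.** A *piece* is a path of $\ell$ steps in the torus. There are $N4^\ell$ pieces, and a uniformly chosen one is a random walk with a uniform starting point.

Such a piece visits a given site $(\ell+1)/N$ times on average. Conditionally on hitting the site, it visits it at most $\Gamma$ times on average, by the strong Markov property. It therefore hits the site with probability at least $\ell/(N\Gamma)$. By (2), the expected number of sites missed by $K$ independent uniform pieces is at most
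$$N\exp\Big(-\frac{K\ell}{N\Gamma}\Big)\le N\exp\big(-2\sqrt\gamma\,L+C\big)=o(K).$$

Call a $K$-tuple of pieces *good* if it misses at most $K$ sites and each piece ends within distance $RL$ of its own start. By Markov's inequality and (1), at least half of the $(N4^\ell)^K$ tuples are good.

**Joining the pieces.** Cut $\{0,\dots,n-1\}^2$ into a grid of $\lceil n/R\rceil^2\le K$ rectangular cells with sides at most $R$. Order the cells like a snake, beginning with the cell containing $0$, so that consecutive cells share a side.

Given a good tuple $w$, make a list of at most $3K$ paths. It consists of the $K$ pieces of $w$ and, as paths of length zero, all the missed sites and one site from each cell. Sort the list by the cell of the starting point, breaking ties in a fixed way. Consecutive starting points then lie in the same or adjacent cells. Hence each path ends within distance $RL+3R\le2RL$ of the start of the next.

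Start $X$ at $0$. Let $A_w$ be the event that, for each listed path in turn, $X$ hits its starting point within $s$ steps and, from that hitting time, follows the path exactly. By (3) and the strong Markov property,
$$\mathbb P(A_w)\ge p^{3K}4^{-K\ell}.$$

**Counting.** On $A_w$ the list is completed by time $K\ell+3Ks\le t$. Thus $\mathcal T_n\le t$, and every piece of $w$ is a segment of $(X_0,\dots,X_t)$. This trajectory has at most $t$ segments of $\ell$ steps, so at most $t^K$ of the events $A_w$ can occur together. Therefore
$$\mathbb P(\mathcal T_n\le t)\ge t^{-K}\sum_{w\text{ good}}\mathbb P(A_w)\ge\frac12\Big(\frac{Np^3}{t}\Big)^K\ge\exp\big(-Cn^{2(1-\sqrt\gamma)}L^5\big).\tag{4}$$
This proves the lower bound in Theorem 1. ∎

## 3. From covering to positivity

Let $P$ be the transition matrix of $X$ and $E$ the edge set of the torus. For $f\in\mathbb R^V$, write $\|f\|^2=\sum_xf_x^2$, and write $f>0$ if every coordinate is positive.

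**Proposition 3.** *Let $0<\lambda<1$, and let $\varphi\in\mathbb R^V$ be centred Gaussian with covariance $(I-\lambda P)^{-1}$. Put $r=2t+3+\mathbb E\|\varphi\|^2$. Then*
$$\mathbb P(\mathcal T_n\le t)\le r^2\lambda^{-t}\;\mathbb P\big(\varphi>0,\ \|\varphi\|^2\le r\big).$$

The proof works for every integer $t\ge0$. With $4$ replaced by the degree, it also works for a walk with uniform starting point on any finite connected regular graph.

*Proof.* Let $g$ be a standard Gaussian vector in $\mathbb R^V$, and put $z=\lambda/4$. View $m\in\{0,1,2,\dots\}^E$ as a multigraph on $V$ with $|m|=\sum_em_e$ edges. Define
$$W_m(g)=\prod_{e=\{x,y\}\in E}\frac{(zg_xg_y)^{m_e}}{m_e!},\qquad D(g)=\sum_mW_m(g)=e^{\lambda\langle g,Pg\rangle/2},\qquad Z=\mathbb ED(g).$$
Set $W_m=0$ if $m$ has a negative entry. The law of $\varphi$ has density $D/Z$ with respect to the law of $g$. The bound $\sum_m|W_m(g)|\le e^{\lambda\|g\|^2/2}$ justifies all exchanges of sums and expectations below.

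Let $\mathcal C$ be the set of multigraphs that connect all of $V$, and let $h(g)=(r-\|g\|^2)_+$. We estimate from both sides the quantity
$$\Lambda=\sum_{a,b\in V}\ \sum_{m\in\mathcal C}\mathbb E\big[g_ag_b\,W_m(g)\,h(g)\big].$$

**Lower estimate: covering paths give connected multigraphs.** Let $U$ be a monomial in $g$ of degree $d$ with a positive coefficient. Gaussian integration by parts gives
$$\mathbb E[\|g\|^2U]=(N+d)\,\mathbb EU.\tag{5}$$
Consequently,
$$\mathbb E[Uh]\ge(r-N-d)_+\,\mathbb EU.\tag{6}$$
Indeed, if some exponent in $U$ is odd, both sides vanish by symmetry. Otherwise $U\ge0$, and we use $h\ge0$, $h\ge r-\|g\|^2$ and (5). In both cases $\mathbb EU\ge0$.

Integration by parts in $g_a$ gives
$$\mathbb E[g_ag_bW_m]=\mathbf 1_{a=b}\,\mathbb EW_m+z\sum_{a'\sim a}\mathbb E\big[g_{a'}g_b\,W_{m-\mathbf 1_{\{a,a'\}}}\big].$$
Iterating until the edges of $m$ are exhausted, we get
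$$\mathbb E[g_ag_bW_m]=\sum_{\omega:a\to b}z^{|\omega|}\,\mathbb EW_{m-m(\omega)}.\tag{7}$$
Here $\omega$ ranges over paths from $a$ to $b$, $|\omega|$ is its number of steps, and $m(\omega)$ counts its crossings of each edge.

Apply (6) with $U=g_ag_bW_m$, which has degree $2+2|m|$, and then apply (7). All the resulting terms are nonnegative. Keep only those in which $\omega$ has $t$ steps and covers $V$. There are $N4^t\,\mathbb P(\mathcal T_n\le t)$ such paths. For each of them, $m=m(\omega)+m'$ belongs to $\mathcal C$ for *every* multigraph $m'$. Dropping the positive part, we obtain
$$\Lambda\ge N\lambda^t\,\mathbb P(\mathcal T_n\le t)\sum_{m'}\big(r-2t-2-N-2|m'|\big)\,\mathbb EW_{m'}.$$
By (5), the last sum equals
$$\mathbb E\big[(r-2t-2-\|g\|^2)D(g)\big]=Z\big(r-2t-2-\mathbb E\|\varphi\|^2\big)=Z.$$
Hence
$$\Lambda\ge NZ\lambda^t\,\mathbb P(\mathcal T_n\le t).\tag{8}$$

**Upper estimate: summing over signs.** Fix $a,b\in V$ and a vector $f>0$. Write $\sigma f$ for the coordinatewise product. We claim that
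$$\sum_{\sigma\in\{\pm1\}^V}\sigma_a\sigma_b\sum_{m\in\mathcal C}W_m(\sigma f)\le2D(f).\tag{9}$$

The weights $W_m(f)/D(f)$ form the law of a random multigraph $M$ whose multiplicities are independent Poisson variables with means $zf_xf_y$. Moreover, $W_m(\sigma f)=W_m(f)\prod_x\sigma_x^{\deg_m(x)}$. Let $\partial M$ be the set of vertices of odd degree in $M$. Summing over $\sigma$ shows that the left side of (9) equals
$$2^ND(f)\;\mathbb P\big(M\in\mathcal C,\ \partial M=\{a\}\triangle\{b\}\big).$$

To sample $M$, first sample a Poisson multigraph $M'$ with doubled means. Then toss a fair coin for each of its edges, counted with multiplicity, to decide whether to keep it. The event $M\in\mathcal C$ requires $M'\in\mathcal C$. Given such an $M'$, fix a spanning tree of it and reveal the coins outside that tree.

At most one of the $2^{N-1}$ outcomes of the remaining coins gives the prescribed set $\partial M$. Indeed, two such outcomes would differ on a nonempty forest with all degrees even, whereas a forest with an edge has a leaf. The probability above is therefore at most $2^{1-N}$, which proves (9).

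Now split the expectation in $\Lambda$ over the $2^N$ orthants. Both $h$ and the law of $g$ are invariant under sign changes, so (9) gives
$$\Lambda\le2\sum_{a,b}\mathbb E\big[g_ag_b\,D(g)h(g);\,g>0\big]=2Z\,\mathbb E\Big[\Big(\sum_x\varphi_x\Big)^2h(\varphi);\,\varphi>0\Big].$$
Finally,
$$\Big(\sum_x\varphi_x\Big)^2h(\varphi)\le N\|\varphi\|^2(r-\|\varphi\|^2)_+\le\tfrac14Nr^2\,\mathbf 1_{\|\varphi\|^2\le r}.$$
Comparing with (8) proves the proposition. ∎

## 4. The upper bound

From now on $\lambda=1-1/N$. For $B\subseteq V$, let $\bar f_B$ be the average of $f$ over $B$. Let $\mathcal E_B(f)$ be the sum of $(f_x-f_y)^2$ over the edges $\{x,y\}$ with both ends in $B$. The density of $\varphi$ is proportional to $e^{-Q(f)/2}$, where
$$Q(f)=\langle f,(I-\lambda P)f\rangle=\frac\lambda4\,\mathcal E_V(f)+\frac1N\|f\|^2 .$$
By Cauchy–Schwarz, for every $v\in\mathbb R^V$,
$$\mathbb E\langle v,\varphi\rangle^2=\max_{f\ne0}\frac{\langle v,f\rangle^2}{Q(f)}.\tag{10}$$

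The next two lemmas are standard. We include their proofs to keep the argument self-contained. Below, $|x-y|$ is Euclidean distance on the torus.

**Lemma 4.** *There is an absolute constant $C_0$ with the following properties.*

*(a) If $B$ is an $R\times R$ square with $2\le R\le n$, and $x\in B$, then $(f_x-\bar f_B)^2\le C_0(\ln R)\,\mathcal E_B(f)$ for all $f$.*

*(b) If $x\neq y$, then $\mathbb E(\varphi_x-\varphi_y)^2\ge\frac4\pi\ln|x-y|-C_0$.*

*Proof.* (a) The Laplacian of the $R\times R$ grid has an orthonormal eigenbasis of products of cosines $\psi_j$, indexed by $j\in\{0,\dots,R-1\}^2$. They satisfy $|\psi_j|\le2/R$, and the eigenvalues are
$$\mu_j=4\sin^2\frac{\pi j_1}{2R}+4\sin^2\frac{\pi j_2}{2R}\ge\frac{4|j|^2}{R^2}.$$
Expanding $f$ in this basis and using Cauchy–Schwarz,
$$(f_x-\bar f_B)^2\le\mathcal E_B(f)\sum_{j\ne0}\frac{\psi_j(x)^2}{\mu_j}\le\mathcal E_B(f)\sum_{j\ne0}\frac1{|j|^2}\le C(\ln R)\,\mathcal E_B(f).$$

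(b) Put $\rho=|x-y|/3$, so that $\rho<n/4$. We may assume $\rho\ge10$. On $\mathbb Z^2$ define
$$u(v)=\Big(\ln\frac{\rho}{\max(|v|,1)}\Big)_+ .$$
Then $\sum_vu(v)^2\le C\rho^2\le CN$. For $|v|\ge2$ and $i=1,2$,
$$|u(v+e_i)-u(v)|\le\big|\ln|v+e_i|-\ln|v|\big|=\frac{|v_i|}{|v|^2}+O(|v|^{-2}).$$
The squared differences of $u$ over all edges therefore sum to at most
$$C+\sum_{2\le|v|\le\rho+1}|v|^{-2}\le2\pi\ln\rho+C.$$
On the torus, take $f=u(\cdot-x)-u(\cdot-y)$. No edge meets both supports, so $f_x-f_y=2\ln\rho$ and $Q(f)\le\pi\ln\rho+C$. Now apply (10). ∎

**Lemma 5.** *If $B$ is an $R\times R$ square, then $\mathbb E\max_B\varphi\ge\big(\sqrt{8/\pi}-o(1)\big)\ln R$ as $R\to\infty$, uniformly in $n\ge R$.*

*Proof.* By translation invariance, take $B=\{0,\dots,R-1\}^2$. Fix an integer $q$ so large that $\beta^2:=\frac2\pi\ln q-C_0$ is positive, and take $\beta>0$. Let $d=\lfloor\ln R/\ln(2q)\rfloor-1$. To each word $a=(a_1,\dots,a_d)$ with letters in $\{0,\dots,q-1\}^2$, associate the site
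$$x(a)=\sum_{i=1}^d(2q)^ia_i\in[0,R/2)^2 .$$
If $j$ is the largest index at which $a$ and $a'$ differ, then $|x(a)-x(a')|\ge\frac12(2q)^j\ge q^j$. By Lemma 4(b),
$$\mathbb E(\varphi_{x(a)}-\varphi_{x(a')})^2\ge2j\beta^2 .$$

The right side equals $\mathbb E(Y_a-Y_{a'})^2$ for the branching random walk
$$Y_a=\beta\sum_{i=1}^d\xi_{(a_i,\dots,a_d)},$$
where the $\xi$'s are independent standard Gaussians. By (G2), $\mathbb E\max_B\varphi\ge\mathbb E\max Y$.

Choose $a_d,a_{d-1},\dots,a_1$ greedily, each time taking the largest of $q^2$ fresh Gaussians. This gives $\mathbb E\max Y\ge d\beta\nu_q$, where $\nu_q$ is the expected maximum of $q^2$ independent standard Gaussians. As $R\to\infty$, the ratio $d\beta\nu_q/\ln R$ tends to $\beta\nu_q/\ln(2q)$. By (G3), $\nu_q\sim2\sqrt{\ln q}$, so this limit tends to $\sqrt{8/\pi}$ as $q\to\infty$. ∎

**Proof of the upper bound in Theorem 1.** Lemma 4(a) with $B=V$, together with $\bar f_V^{\,2}\le\|f\|^2/N$, gives $f_x^2\le CL\,Q(f)$. So $\mathbb E\varphi_x^2\le CL$ by (10). The quantities in Proposition 3 therefore satisfy
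$$\frac rN\le\frac8\pi\gamma L^2+CL,\qquad r^2\lambda^{-t}\le e^{CL^2}.\tag{11}$$

Let $R$ be an integer with $2\le R\le n/L$. Take $k=\lfloor n/R\rfloor^2$ disjoint $R\times R$ squares $B_1,\dots,B_k$, and define
$$F(f)=\frac1k\sum_{i=1}^k\Big(\bar f_{B_i}-\min_{B_i}f\Big).$$
We use three properties of $F$.

*Its mean.* By symmetry and translation invariance, $\mathbb EF(\varphi)=\mathbb E\max_{B_1}\varphi$.

*Its value on the event in Proposition 3.* Suppose that $f>0$ and $\|f\|^2\le r$. Drop the minima and apply Cauchy–Schwarz. Since $kR^2\ge N(1-1/L)^2$, (11) gives
$$F(f)\le\frac1k\sum_i\bar f_{B_i}\le\sqrt{\frac r{kR^2}}\le\sqrt{8\gamma/\pi}\,L+C_1,$$
where $C_1$ depends only on $\gamma$.

*Its Lipschitz constant.* By Lemma 4(a), Cauchy–Schwarz and the disjointness of the squares, every $f$ satisfies
$$F(f)\le\frac1k\sum_i\sqrt{C_0L\,\mathcal E_{B_i}(f)}\le\sqrt{\frac{CL}{k}\,Q(f)}.$$
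Also, $F$ is a maximum of linear functions, so $F(f)-F(f')\le F(f-f')$. Write $\varphi=(I-\lambda P)^{-1/2}g$ with $g$ standard Gaussian. This change of variables turns $Q$ into the squared Euclidean norm. Hence $F(\varphi)$ is a $\sqrt{CL/k}$-Lipschitz function of $g$.

Combining these properties with (G1), Proposition 3 and (11), we find that
$$\mathbb P(\mathcal T_n\le t)\le\exp\Big(CL^2-\frac{ck\Delta^2}{L}\Big)\quad\text{whenever}\quad\Delta:=\mathbb E\max_{B_1}\varphi-\sqrt{8\gamma/\pi}\,L-C_1>0.\tag{12}$$

Fix $\alpha\in(\sqrt\gamma,1)$ and take $R=\lfloor n^\alpha\rfloor$. Then $k\sim n^{2(1-\alpha)}$, and Lemma 5 gives
$$\Delta\ge\sqrt{8/\pi}\,\big(\alpha-\sqrt\gamma-o(1)\big)L .$$
By (12), $\mathbb P(\mathcal T_n\le t)\le\exp(-n^{2(1-\alpha)})$ for all large $n$. Choosing $\alpha\le\sqrt\gamma+\varepsilon/2$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The right inequality is (4). For the left one, we replace Lemma 5 by the following theorem of Bramson and Zeitouni [BZ]. Let $B$ be an $R\times R$ square, with $R$ a power of $2$. Let $\eta$ be the Gaussian field that vanishes on the boundary of $B$ and has density proportional to $e^{-\mathcal E_B(f)/8}$. Its covariance is the Green function of the walk killed on that boundary. Then
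$$\mathbb E\max_B\eta=\sqrt{8/\pi}\,\big(\ln R-\tfrac38\ln\ln R\big)+O(1).$$

If $f$ is supported in the interior of $B$, Cauchy–Schwarz along rows gives $\|f\|^2\le R^2\mathcal E_B(f)$. Hence $Q(f)\le(1+4R^2/N)\,\mathcal E_B(f)/4$. By (10) and its analogue for $\eta$,
$$\mathbb E(\varphi_x-\varphi_y)^2\ge(1+4R^2/N)^{-1}\,\mathbb E(\eta_x-\eta_y)^2\qquad(x,y\in B).$$
For $R\le n/L$, (G2) now gives $\mathbb E\max_B\varphi\ge\mathbb E\max_B\eta-o(1)$.

Let $R$ be the least power of $2$ exceeding $An^{\sqrt\gamma}L^{3/8}$. If $A=A(\gamma)$ is large enough, then $\Delta\ge1$ in (12) for all large $n$. Since $k\asymp n^{2(1-\sqrt\gamma)}L^{-3/4}$, we conclude that
$$\mathbb P(\mathcal T_n\le t)\le\exp\big(-cn^{2(1-\sqrt\gamma)}L^{-7/4}\big).\qquad∎$$
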